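\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}\,}
\newcommand{\qed}{\hspace*{\fill}\rule{3mm}{3mm}\par\medskip}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{\normalsize{ON VOLUME GROWTH AND ENDS OF GRADIENT EXPANDING RICCI SOLITONS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a complete gradient expanding Ricci soliton with
nonconstant potential function has at least linear volume growth. This
rate is optimal, and no curvature assumption is needed. If the soliton
is K\"ahler, it has at least quadratic volume growth and at most two ends.
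\end{abstract}

\section{Introduction}

A Riemannian manifold $(M^n,g)$ with a smooth function $f$ is called a
gradient Ricci soliton with potential function $f$ when
\begin{equation}
\Ric+\Hess f=\lambda g
\end{equation}
for some constant $\lambda$. It is shrinking, steady or expanding
according as $\lambda$ is positive, zero or negative. Throughout, $M$ is
connected, $n\ge 2$, and $R$ denotes the scalar curvature.

Solitons model the Ricci flow near singularities and at large times. A
basic problem is to decide which theorems of comparison geometry hold
for them when no curvature bound is imposed. One such theorem, due to
Calabi and Yau \cite{Yau}, says that a complete noncompact manifold with
$\Ric\ge0$ has at least linear volume growth. On a soliton the main
substitute for a curvature bound is Hamilton's observation
\cite{Hamilton} that $R+|\nabla f|^2-2\lambda f$ is constant.

In the shrinking and steady cases the Calabi-Yau theorem is known. For
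shrinking solitons, Cao-Zhou \cite{CZ} determined the growth of $f$ and
Munteanu-Wang \cite{MW1} proved the linear lower bound. For steady
solitons that bound is due to Munteanu-Sesum \cite{MS}. Wei-Wu
\cite{WeiWu} showed, under a uniformity condition in the spherical
directions, that a steady potential is linear in the distance up to a
logarithmic error, and deduced a Euclidean upper bound for the volume.

In the expanding case we rescale $g$ and add a constant to $f$ so that
\begin{equation}\label{norm}
\Ric+\Hess f=-\frac12 g,\qquad R+|\nabla f|^2+f=-\frac n2 .
\end{equation}
We call the soliton nontrivial if $f$ is not constant. Trivial solitons
are negative Einstein manifolds, and these can have finite volume.
Pigola-Rimoldi-Setti \cite{PRS} and S. Zhang \cite{Zhang} proved that
every complete solution of (\ref{norm}) has $R\ge -\frac n2$, that is,
\begin{equation}\label{grad}
|\nabla f|^2\le -f .
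\end{equation}

Carrillo-Ni \cite{CN} proved that $R\ge-\beta$ implies
$\vol(B(x,r))\ge cr^{n-2\beta}$; see also \cite{Chen} and the survey
\cite{CMZ}. For $\beta=\frac n2$ this gives no growth at all. Without a
curvature assumption, the best bound we know of is that of
Buzano-Dancer-Gallaugher-Wang \cite[Proposition 1.22]{BDGW}: a complete
non-Einstein gradient expanding soliton has at least logarithmic volume
growth. They expected that this is not sharp. We determine the sharp rate.

We begin with the potential function. On a nontrivial expanding soliton,
Munteanu-Wang \cite{MW1} obtained
\[
\frac{r^2}{4}-Cr^{3/2}\sqrt{\ln r}\le \max_{\partial B(x,r)}(-f)\le
\frac{r^2}{4}+Cr,\qquad r\gg1 .
\]
Here $\partial B(x,r)$ is the set of points at distance $r$ from $x$. Put
$\rho=2\sqrt{-f}$. By (\ref{grad}), $\rho$ is $1$-Lipschitz, so the
defect $d(x,\cdot)-\rho$ is nondecreasing along minimal geodesics
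leaving $x$. Hence $\max_{\partial B(x,r)}\rho-r$ is nonincreasing in
$r$, and we can define
\begin{equation}\label{def-b}
b(x)=\lim_{r\to\infty}\Big(\max_{\partial B(x,r)}\rho-r\Big)
=\limsup_{z\to\infty}\big(\rho(z)-d(x,z)\big)\in[-\infty,\rho(x)].
\end{equation}
This number determines the growth of $f$ up to a dimensional constant.

\begin{theorem}\label{thm-f}
Let $(M^n,g,f)$ be a complete nontrivial gradient expanding Ricci
soliton, normalized by (\ref{norm}). Then $b(x)$ is finite for every
$x\in M$, and for $r\ge\max\{\rho(x),-b(x)\}$,
\begin{equation}\label{f-est}
\frac{(r+b(x))^2}{4}\le\max_{\partial B(x,r)}(-f)\le\frac{(r+b(x))^2}{4}+3n .
\end{equation}
\end{theorem}

Since the error in (\ref{f-est}) is bounded, one can pass from the
weighted measure $e^{-f}dvol$ to the Riemannian one at the cost of a
constant factor. This gives our main result.

\begin{theorem}\label{thm-vol}
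Let $(M^n,g,f)$ be as in Theorem~\ref{thm-f}. For every $x\in M$ there
is $c>0$ such that
\begin{equation}\label{linear}
\vol(B(x,r))\ge cr\qquad\text{for all } r\ge1 .
\end{equation}
For each $\epsilon>0$ the same bound, with $c$ depending on $\epsilon$,
holds for the part of $B(x,r)$ where $\rho\ge d(x,\cdot)+b(x)-2\epsilon$.
If $f(x)\le-4n$, then
\begin{equation}\label{uniform}
\liminf_{r\to\infty}\frac{\vol(B(x,r))}{r}\ge\frac12e^{-3n}\,\vol(B(x,1)).
\end{equation}
\end{theorem}

We can also say which ends carry the volume. By an end we mean an
unbounded component of the complement of a nonempty compact set.

\begin{theorem}\label{thm-ends}
Let $(M^n,g,f)$ be as in Theorem~\ref{thm-f}, and fix $x\in M$. Let
$k=1$, or let $k=2$ if $g$ is K\"ahler ($n$ is always the real
dimension). Then
\begin{equation}\label{scal}
R\ge-\frac{n-k}{2}-\frac k2\,e^{f}.
\end{equation}
Moreover, every end $E$ is of one of the following two types.

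(a) $f$ is unbounded on $E$, and $\vol(E\cap B(x,r))\ge cr^k$ for some
$c>0$ and all large $r$.

(b) $0\le R+\frac n2\le -f\le Ce^{-\kappa\, d(x,\cdot)}$ on $E$ for some
$C,\kappa>0$.
\end{theorem}

Munteanu-Wang \cite{MW3} proved that a gradient expanding K\"ahler-Ricci
soliton is connected at infinity if its potential function is proper.
Without properness we have the following.

\begin{theorem}\label{thm-kahler}
Let $(M^n,g,f)$ be as in Theorem~\ref{thm-f}, with $g$ K\"ahler. Then $M$
has at least quadratic volume growth. The complement of any nonempty
compact set has exactly one end of infinite volume and at most one other
end. If $\sup f<0$, in particular if $f$ is proper or
$\inf R>-\frac n2$, then $M$ is connected at infinity.
\end{theorem}

\begin{remark}
(1). Let $n\ge3$ and let $N^{n-1}$ be compact with $\Ric=-\frac12g_N$.
Then $\mathbb R\times N$ with $f=-\frac{t^2}{4}-\frac12$ has linear
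volume growth and $R=-\frac{n-1}{2}$. So the rate in (\ref{linear}) is
optimal. On flat $\mathbb R^n$ with $f=-\frac{|y|^2}{4}-\frac n2$, the
error in (\ref{f-est}) equals $\frac n2$.

(2). Together with \cite{MS,MW1,Yau}, Theorem~\ref{thm-vol} shows that a
complete noncompact gradient Ricci soliton of any type has at least
linear volume growth, unless it is Einstein with negative scalar
curvature.

(3). Let $Q(s)=s-1+e^{-s}$. The metric $Q^{-1}ds^2+Q\,d\theta^2$ on
$(0,\infty)\times S^1$, with $f=-s$, is a complete expanding soliton with
$R=-e^f$; see \cite{BM}. It has one cusp and one conical end. Its product
with a compact K\"ahler-Einstein manifold of Einstein constant
$-\frac12$ has two ends and quadratic volume growth, and gives equality
in (\ref{scal}) for $k=2$. So the K\"ahler statements are optimal as
well. Note that $\inf R=-\frac n2$ in this example.
\end{remark}

Theorems~\ref{thm-f} and \ref{thm-vol} rest on the following inequality,
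which is valid for every pair of points.

\begin{proposition}\label{key}
Let $(M^n,g,f)$ be as in Theorem~\ref{thm-f}. Then for all $x,y\in M$,
\begin{equation}\label{key-est}
\rho(y)-\frac{4n}{\rho(y)}-\sqrt{d(x,y)^2+2n}\le b(x).
\end{equation}
\end{proposition}

Our plan comes from Wei-Wu \cite{WeiWu}. They insert the monotone defect
of a steady potential into the mean curvature comparison of Wei-Wylie
\cite{WW}, play the result against the equation for the weighted
Laplacian of $f$, and convert the estimate of $f$ so obtained into an
estimate of volume. We make two changes. The two inequalities are
compared at a maximum point and not after integration, so no uniformity
condition is needed. The comparison is then used a second time with the
pole at infinity, as in the Calabi-Yau theorem, which yields a lower
bound. Section 2 contains these two steps, and Section 3 contains the
proofs of the theorems.

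\section{The Preliminary Estimates}

From now on $(M^n,g,f)$ is as in Theorem~\ref{thm-f}. We write
\[
F=-f,\qquad S=R+\frac n2,\qquad
\Delta_f=\Delta+\langle\nabla F,\nabla\,\cdot\,\rangle ,
\]
and integrals over subsets of $M$ are taken with respect to $dvol$. By
(\ref{norm}) and (\ref{grad}),
\begin{equation}\label{ids}
\Delta F=S\ge0,\qquad |\nabla F|^2=F-S,\qquad \Delta_fF=F .
\end{equation}
Since $F\ge0$ is not constant, the strong maximum principle gives $F>0$.
So $F$ has no local maximum, and $M$ is noncompact. The function
$\rho=2\sqrt F$ is smooth, and
\begin{equation}\label{rho}
|\nabla\rho|\le1,\qquad \Delta_f\rho=\frac\rho2-\frac{|\nabla\rho|^2}{\rho}.
\end{equation}

Upper bounds for the Laplacian of a distance function are meant in
Calabi's barrier sense \cite{Calabi}. The barriers have unit gradient, so
at the maximum points considered below we may compute as if the distance
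were smooth. The first inequality of the next proposition is the
comparison of \cite{WW}, written for expanding solitons; see also
\cite{MW2}.

\begin{proposition}\label{comp}
Fix $x\in M$ and let $r=d(x,\cdot)$ and $h=\sqrt{r^2+2n}$. If $\gamma$ is
a unit speed minimal geodesic from $y$ to $x$ and $0<\ell\le r(y)$, then
\begin{equation}\label{mean}
\Delta_fr(y)\le\frac{n-1}{\ell}+\frac\ell6+
\frac{2}{\ell^2}\int_0^\ell\big(F(y)-F(\gamma(t))\big)\,dt .
\end{equation}
Consequently, on all of $M$,
\begin{equation}\label{h-est}
\Delta_fh\le\frac\rho2+\min\Big\{n,\ \frac{3n-2}{2\rho}\Big\}.
\end{equation}
\end{proposition}

\noindent{\bf Proof:} Let $\eta(t)=(1-t/\ell)_+$ and write
$F(t)=F(\gamma(t))$, so that $\Ric(\gamma',\gamma')=F''-\frac12$. The
second variation formula and two integrations by parts give
\begin{align*}
\Delta r(y)&\le\int_0^\ell\Big((n-1)\eta'^2+\frac12\eta^2-\eta^2F''\Big)dt\\
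&=\frac{n-1}{\ell}+\frac\ell6+F'(0)+\frac2\ell F(0)-\frac{2}{\ell^2}\int_0^\ell F\,dt .
\end{align*}
As $\langle\nabla F,\nabla r\rangle=-F'(0)$ at $y$, this is (\ref{mean}).
At a cut point, apply the same computation to the barrier
$\delta+d(\cdot,\gamma(r(y)-\delta))$ with $\ell-\delta$ in place of
$\ell$, and let $\delta\to0$.

Now we use the monotonicity of the defect, in the form
$\rho(\gamma(t))\ge\rho-t$, where $\rho=\rho(y)$. It shows that
$F(0)-F(t)$ is at most $\frac{\rho t}{2}$ for all $t$, and at most
$\frac{\rho t}{2}-\frac{t^2}{4}$ for $t\le\rho$. Taking
$\ell=\min\{r,1\}$ and $\ell=\min\{r,\rho\}$ respectively, we get
\begin{equation}\label{two}
\Delta_fr\le\frac\rho2+\frac{n-1}{\min\{r,1\}}+\frac16,\qquad
\Delta_fr\le\frac\rho2+\frac{n-1}{r}+\frac{n-1}{\rho}.
\end{equation}
Away from $x$ we have
$\Delta_fh=\frac rh\Delta_fr+\frac{2n}{h^3}\le\frac rh\Delta_fr+\frac1h$.
Since $\frac rh\le\min\{r,1\}$ and $h\ge2$, the first inequality in
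(\ref{two}) gives $\Delta_fh\le\frac\rho2+n$. Since
$\frac rh\le1-\frac{n}{h^2}$, the second gives
\[
\Delta_fh\le\frac{r\rho}{2h}+\frac nh+\frac{n-1}{\rho}
\le\frac\rho2+\Big(\frac nh-\frac{n\rho}{2h^2}\Big)+\frac{n-1}{\rho}
\le\frac\rho2+\frac{n}{2\rho}+\frac{n-1}{\rho}.
\]
Near $x$ the function $h$ is smooth and $\Delta_fh(x)=n/h(x)$, so both
bounds also hold at $x$. \qed

\noindent{\bf Proof of Proposition~\ref{key}}. Fix $x$, let $h$ be as
above, and put
\[
u=\rho-\frac{4n}{\rho}-h .
\]
We claim that $u$ has no local maximum. Suppose it has one, and let
$\tau=4n/\rho^2$ at that point. The vanishing of the gradient gives
$(1+\tau)|\nabla\rho|\le1$. By (\ref{rho}) and the inequality
$1+3\tau\le\frac32(1+\tau)^2$,
\[
\Delta_f\Big(\rho-\frac{4n}{\rho}\Big)
=(1+\tau)\frac\rho2-\frac{(1+3\tau)|\nabla\rho|^2}{\rho}
\ge\frac\rho2+\frac{4n-3}{2\rho}.
\]
Subtracting (\ref{h-est}), we find $\Delta_fu\ge\frac{n-1}{2\rho}>0$ at
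the maximum. This proves the claim.

Hence the maximum of $u$ over a closed ball of radius $L>d(x,y)$ about
$x$ is attained on $\partial B(x,L)$, and
\[
u(y)\le\max_{\partial B(x,L)}u\le\max_{\partial B(x,L)}\rho-L .
\]
Letting $L\to\infty$ gives (\ref{key-est}). \qed

In particular $b$ is finite. By (\ref{def-b}) it is $1$-Lipschitz and
$b\le\rho$. We next treat $b$ as a Busemann function. Such functions were
used on solitons in \cite{MW1,MW2}.

\begin{proposition}\label{buse}
We have $|\nabla b|=1$ almost everywhere. With $\psi=F-\frac{b^2}{4}$,
every compactly supported Lipschitz function $\xi\ge0$ satisfies
\begin{equation}\label{flux}
\int_M\langle\nabla b,\nabla\xi\rangle\,e^{\psi}\le0 .
\end{equation}
\end{proposition}

\noindent{\bf Proof:} Fix $y$ and choose $z_i\to\infty$ with
$\rho(z_i)-d(y,z_i)\to b(y)$. After passing to a subsequence, minimal
geodesics from $y$ to $z_i$ converge to a ray $\gamma$. Then
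$\rho(z_i)-d(\gamma(t),z_i)\to b(y)+t$. As $b$ is $1$-Lipschitz, it
follows that
\[
b(\gamma(t))=b(y)+t\qquad\text{for all }t\ge0 .
\]
So $|\nabla b|=1$ wherever $b$ is differentiable. From $\rho\ge b$ we also get
\[
F(\gamma(t))\ge\frac14\big(b(y)+t\big)_+^2\ge\frac{t^2}{4}+\frac{b(y)t}{2}.
\]

For $\ell>0$ the function $b_\ell=b(\gamma(\ell))-d(\gamma(\ell),\cdot)$
is smooth near $y$ and touches $b$ from below at $y$. Applying
(\ref{mean}) with pole $\gamma(\ell)$ gives
\[
\Delta_fb_\ell(y)\ge-\frac{n-1+2F(y)}{\ell}-\frac\ell6
+\frac{2}{\ell^2}\Big(\frac{\ell^3}{12}+\frac{b(y)\ell^2}{4}\Big)
=\frac{b(y)}{2}-\frac{n-1+2F(y)}{\ell}.
\]
Letting $\ell\to\infty$, we see that $\Delta_fb\ge\frac b2$ in the
barrier sense. The inequality then holds in the viscosity sense, and
hence in the sense of distributions \cite{Ishii}. Testing it with
$\xi e^{-b^2/4}$ against the measure $e^Fdvol$, we obtain
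\[
-\int_M\langle\nabla b,\nabla\xi\rangle e^\psi
+\int_M\frac b2\,|\nabla b|^2\xi e^\psi\ge\int_M\frac b2\,\xi e^\psi ,
\]
which is (\ref{flux}). \qed

\section{Proof of Main Results}

\noindent{\bf Proof of Theorem~\ref{thm-f}}. Let
$\mu=\max_{\partial B(x,r)}\rho$. By the monotonicity used in
(\ref{def-b}) and the assumption on $r$,
\[
0\le r+b(x)\le\mu\le\rho(x)+r\le2r .
\]
This gives the lower bound in (\ref{f-est}). Apply (\ref{key-est}) at a
point where $\mu$ is attained. Since $\sqrt{r^2+2n}\le r+\frac nr$, we get
\[
\mu-(r+b(x))\le\frac{4n}{\mu}+\frac nr\le\frac{6n}{\mu}.
\]
Multiplying by $\frac14(\mu+r+b(x))\le\frac\mu2$ gives the upper bound. \qed

\noindent{\bf Proof of Theorem~\ref{thm-vol}}. We may assume
$\epsilon\le1$. Let $K$ be the closed ball of radius $\epsilon$ about
$x$, and define
\[
v(y)=\min_{p\in K}\big(b(p)+d(p,y)\big),\qquad T=\{v=b\}.
\]
The function $v$ is $1$-Lipschitz, $v\ge b$, the closed set $T$ contains
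$K$, and
\begin{equation}\label{proper}
v\ge d(x,\cdot)+b(x)-2\epsilon .
\end{equation}
In particular $\rho\ge b\ge d(x,\cdot)+b(x)-2\epsilon$ on $T$. So it is
enough to estimate the volume of $T\cap B(x,r)$.

If $y\in T$, then $b(y)=b(p)+d(p,y)$ for some $p\in K$. Once $y$ is
outside a fixed compact set, $d(p,y)\ge\max\{\rho(p),-b(p)\}$, and
Theorem~\ref{thm-f} with center $p$ gives $F(y)\le\frac14b(y)^2+3n$. Thus
\begin{equation}\label{psi}
\psi\le3n\quad\text{on $T$, outside a compact set.}
\end{equation}

Next we restrict (\ref{flux}) to $T$. For $j\ge1$ let
$\chi_j=(1-j(v-b))_+$. Since $|\nabla b|=1$ and $|\nabla v|\le1$, we have
$\langle\nabla b,\nabla\chi_j\rangle\ge0$ almost everywhere. For $L>0$ let
$\zeta$ be the function on $\mathbb R$ which increases linearly from $0$
to $1$ on $[b(x)-1,b(x)+1]$, decreases linearly to $0$ on
$[b(x)+1,b(x)+1+L]$, and vanishes elsewhere. By (\ref{proper}), the
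functions $\xi=\chi_j\,\zeta(b)$ are supported in a compact set
independent of $j$. The level sets of $b$ have measure zero because
$|\nabla b|=1$ almost everywhere. So (\ref{flux}) gives
$\int_M\chi_j\,\zeta'(b)e^\psi\le0$, and in the limit $j\to\infty$,
\[
\int_T\zeta'(b)\,e^\psi\le0 .
\]
Now $\zeta'(b)=\frac12$ almost everywhere on $K$. Where $\zeta'(b)$ is
negative it equals $-\frac1L$, and by (\ref{proper}) such points of $T$
lie in $B(x,L+3)$. Therefore
\[
\frac12\int_Ke^\psi\le\frac1L\int_{T\cap B(x,L+3)}e^\psi .
\]
Combining this with (\ref{psi}), we conclude that
\begin{equation}\label{final}
\liminf_{r\to\infty}\frac{\vol(T\cap B(x,r))}{r}\ge\frac12e^{-3n}\int_Ke^\psi>0 .
\end{equation}
Since $K\subset T$, the first two assertions follow.

If $F(x)\ge4n$, then (\ref{key-est}) with $y=x$ gives
$b(x)\ge(3-\sqrt2)\sqrt n\ge1$. Take $\epsilon=1$. Then $0\le b\le\rho$
on $K$, so $\psi\ge0$ there, and (\ref{final}) gives (\ref{uniform}). \qed

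For the remaining theorems we use the Bochner formula together with
Kato's inequality. If $\Delta_f\varphi=\sigma\varphi$ with $\sigma$
constant, and $q=|\nabla\varphi|^2$, then on $\{q>0\}$,
\begin{equation}\label{bochner}
\Delta_fq=2|\Hess\varphi|^2+(2\sigma-1)q\ge\frac k2\,\frac{|\nabla q|^2}{q}+(2\sigma-1)q
\end{equation}
with $k=1$. If $g$ is K\"ahler and $\Hess\varphi$ commutes or
anticommutes with the complex structure $J$, we may take $k=2$, because
$\Hess\varphi$ then sends $\nabla\varphi$ and $J\nabla\varphi$ to vectors
of equal length. On a K\"ahler soliton this applies to $\varphi=F$, since
$\Hess F=\Ric+\frac12g$. We denote by $\Phi_t$ the flow of $\nabla F$. It
exists for all $t\in\mathbb R$, as $|\nabla F|\le\frac\rho2$ grows at
most linearly.

\medskip

\noindent{\bf Proof of Theorem~\ref{thm-ends}}. Inequality (\ref{scal})
bounds $|\nabla F|^2$ by a function of $F$, and we prove it by the method
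of Modica's gradient estimate \cite{Modica}. Put
\[
w=|\nabla F|^2,\qquad a=\frac k2e^{-F},\qquad
P=\frac k2-a-S=w-F+\frac k2-a .
\]
We must show that $P\le0$. Since $S\ge0$ and $F\ge\frac k2(1-e^{-F})$, we
have $P\le1-a\le 1$ and $P\le w$. By (\ref{ids}),
\[
\nabla w=(1-a)\nabla F+\nabla P,\qquad \Delta_fP=\Delta_fw-F+aS .
\]
So on $\{P>0\}$, inequality (\ref{bochner}) with $\varphi=F$ gives
\begin{align}
\Delta_fP&\ge-(1-a)S+\frac k2(1-a)^2-\frac{2|\nabla P|}{\sqrt w}\nonumber\\
&=(1-a)\Big(P+\big(1-\tfrac k2\big)a\Big)-\frac{2|\nabla P|}{\sqrt w}
\ \ge\ P^2-\frac{2|\nabla P|}{\sqrt P}. \label{P}
\end{align}
Suppose $\sup P>0$. For $\delta>0$ the function $P-\delta\ln h$ attains
its maximum at some point $y_\delta$, and $P(y_\delta)\to\sup P$ as
$\delta\to0$. By (\ref{h-est}) and $\rho\le\rho(x)+h$, at $y_\delta$ we have
\[
|\nabla P|\le\delta,\qquad \Delta_fP\le\frac{\delta}{h}\Big(\frac\rho2+n\Big)\le C\delta .
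\]
This contradicts (\ref{P}) for small $\delta$, and (\ref{scal}) is proved.

Now let $E$ be an unbounded component of $M\setminus K$, with $K$
compact. Assume first that $F$ is unbounded on $E$. Choose a nonempty
bounded open set $W\subset E$ on which $F>\max\{2,\max_KF\}$. Along the
flow we have $0\le\frac{d}{dt}F=w\le F$. So for $t\ge0$ the flow lines
from $W$ never meet $K$, and their speed is at most $Ce^{t/2}$. Hence
\[
\Phi_t(W)\subset E\cap B(x,Ce^{t/2}).
\]
Let $\mathcal J$ be the Jacobian of $\Phi_t$, so that
$\frac{d}{dt}\ln\mathcal J=S$. Along these flow lines, (\ref{scal}) and
$F\ge2\ge k$ give
\[
\frac{d}{dt}\big(\ln\mathcal J-e^{-F}\big)=S(1-e^{-F})+Fe^{-F}
\ge\frac k2(1-e^{-F})^2+Fe^{-F}\ge\frac k2 .
\]
Thus $\vol(\Phi_t(W))\ge e^{kt/2-1}\vol(W)$, and (a) follows. Since $F$
is unbounded on $M$ by Theorem~\ref{thm-f}, this also gives a second
proof of (\ref{linear}).

Assume next that $F\le A$ on $E$. Choose $\kappa>0$ with
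$\kappa(n+\sqrt A)+\kappa^2\le1$. For $z\in E$ let $L=d(z,K)$, and let
$h$ be the function of Proposition~\ref{comp} centered at $z$. By
(\ref{h-est}), $V=Ae^{\kappa(h-L)}$ satisfies $\Delta_fV\le V$ on
$B(z,L)\subset E$, and $V\ge F$ on $\partial B(z,L)$. As $\Delta_fF=F$,
the function $F-V$ has no positive interior maximum. Therefore
$F(z)\le Ae^{\kappa(\sqrt{2n}-L)}$. Since $0\le S\le F$, this is (b). \qed

\noindent{\bf Proof of Theorem~\ref{thm-kahler}}. Fix a nonempty compact
set $K$. There are finitely many ends of $M\setminus K$, and they cover
$M$ up to a bounded set. By Theorem~\ref{thm-f}, at least one of them has
type (a), so the volume growth is at least quadratic. If $\sup f<0$, no
end has type (b). It remains to prove the three statements below.

\medskip
\noindent{\it Step 1. An end $E$ of type (b) has finite volume.}
By (\ref{scal}) with $k=2$, we have $w\le F-1+e^{-F}\le\frac12F^2$. Hence
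\[
\Delta_f\ln F=1-\frac{w}{F^2}\ge\frac12 .
\]
Let $0<\delta'<\delta<\min_KF$ be regular values of $F$. The set
$E\cap\{\delta'\le F\le\delta\}$ is compact, because $F\to0$ at infinity
in $E$. Integrate $\mathrm{div}(e^F\nabla\ln F)\ge\frac12$ over it. The
boundary term on $\{F=\delta'\}$ is nonpositive, so
\[
\frac12\vol\big(E\cap\{\delta'\le F\le\delta\}\big)
\le\int_{E\cap\{F=\delta\}}e^F|\nabla\ln F|\,dA .
\]
Let $\delta'\to0$, and note that $E\cap\{F\ge\delta\}$ is bounded.

\medskip
\noindent{\it Step 2. There is only one end of type (a).}
Suppose $E_1\ne E_2$ both have type (a). Following Li-Tam \cite{LT}, we
construct a nonconstant function $u$ with
\begin{equation}\label{energy}
\Delta_fu=0,\qquad\int_M|\nabla u|^2e^F<\infty .
\end{equation}
Choose a smooth $\varphi:M\to[0,1]$ which agrees, outside a compact set,
with the characteristic function of $E_1$. On a smooth exhaustion
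$\{M_i\}$ solve $\Delta_fu_i=0$ with $u_i=\varphi$ on $\partial M_i$.
Then $0\le u_i\le1$, and the weighted energy of $u_i$ is at most that of
$\varphi$. Since $\Delta_fe^{-F}=-Se^{-F}\le0$, the maximum principle
gives, for large $i$ and $C=\max_Ke^F$,
\[
1-u_i\le Ce^{-F}\ \text{ on }E_1\cap M_i,\qquad u_i\le Ce^{-F}\ \text{ on }E_2\cap M_i .
\]
A subsequence converges to a solution of (\ref{energy}). As $F$ is
unbounded on both ends, $\sup u=1$ and $\inf u=0$.

Such a function is pluriharmonic, as was shown by Munteanu-Wang
\cite{MW3,MW4}. Here is a short proof in our setting. Let $\delta_f$ be
the adjoint of $d$ for the measure $e^Fdvol$. On $1$-forms the
Weitzenb\"ock formula and (\ref{norm}) give
$d\delta_f+\delta_fd=-\Delta_f-\frac12$, where $\Delta_f$ is the weighted
rough Laplacian. This operator commutes with $J$ and annihilates $du$, so
it annihilates $d^cu=-du\circ J$. On a complete manifold, a square
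integrable form in its kernel is closed, by the usual cutoff argument.
Thus $dd^cu=0$, that is, $\Hess u$ anticommutes with $J$.

We may now apply (\ref{bochner}) with $k=2$ to both $u$ and $F$. Where
the gradients do not vanish,
\[
\Delta_f\ln|\nabla u|^2\ge-1,\qquad\Delta_f\ln|\nabla F|^2\ge1 .
\]
So the locally Lipschitz function $v=|\nabla u||\nabla F|$ satisfies
$\Delta_fv\ge0$ on $\{v>0\}$, and hence weakly on $M$. Let $\eta$ be the
cutoff which equals $1$ on $B(x,L)$, vanishes outside $B(x,2L)$, and has
$|\nabla\eta|\le1/L$. For $L\ge1$ we have $|\nabla F|\le CL$ on
$B(x,2L)$. The Caccioppoli inequality therefore gives
\[
\int_M\eta^2|\nabla v|^2e^F\le4\int_M|\nabla\eta|^2v^2e^F
\le C\int_{M\setminus B(x,L)}|\nabla u|^2e^F\longrightarrow0
\]
as $L\to\infty$. Thus $v$ is constant. Since
$|\nabla u|^2e^F\ge v^2e^F/F\ge v^2$ and $M$ has infinite volume,
(\ref{energy}) forces $v=0$. The set $\{\nabla F\ne0\}$ is dense, because
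$\Delta_fF>0$. Hence $u$ is constant, a contradiction.

\medskip
\noindent{\it Step 3. There is at most one end of type (b).}
On a compact K\"ahler manifold, almost every backward gradient line of a
Killing potential tends to its minimum set; compare \cite{Frankel}. We
show that an end of type (b) plays the role of that set.

Let $\omega=g(J\cdot,\cdot)$. The maps $\Phi_t$ are holomorphic, since
$\Hess F$ commutes with $J$, and $\mathcal L_{\nabla F}\,\omega=dd^cF$.
For $t>0$ put
\[
G_t=\frac1t\int_0^tF\circ\Phi_{-s}\,ds .
\]
Then $t\,dd^cG_t=\omega-\Phi_{-t}^*\omega\le\omega$, and taking the trace gives
\begin{equation}\label{G}
\Delta G_t\le\frac{n}{2t}.
\end{equation}
We have $0\le G_t\le F$, and $G_t$ converges pointwise to
$G=\lim_{s\to\infty}F\circ\Phi_{-s}$. By the Caccioppoli inequality the
functions $G_t$, $t\ge1$, are bounded in $W^{1,2}_{loc}$. So $G$ lies in
$W^{1,2}_{loc}$ and is nonnegative and weakly superharmonic.

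Let $E$ be an end of type (b). We claim that $G=0$ almost everywhere on
$M$. Otherwise the weak Harnack inequality gives $c>0$ such that $G\ge c$
almost everywhere near $K$. The function which equals $(c-G)_+$ on $E$
and $0$ elsewhere is then weakly subharmonic on $M$. It lies in $L^2(M)$
by Step 1, so the Caccioppoli inequality shows that it is constant. It
vanishes near $K$, and thus $G\ge c$ almost everywhere on $E$. This is
impossible, since $G\le F\to0$ at infinity in $E$.

Fix $0<\delta<\min_KF$, and set
\[
D=E\cap\{F<\delta\},\qquad\Omega=\bigcup_{t\in\mathbb R}\Phi_t(D).
\]
The set $D$ is nonempty, and it is open and closed in $\{F<\delta\}$.
Each flow line meets $\{F<\delta\}$ in a connected set, as $F$ is
monotone along it. Therefore
\begin{equation}\label{basin}
\Omega\cap\{F<\delta\}=D .
\end{equation}
It follows that $F\ge\delta$ on the boundary of the open set $\Omega$.
This boundary is invariant under the flow, so $G_t\ge\delta$ on it.

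Let $u_t$ be equal to $(\frac\delta2-G_t)_+$ on $\Omega$ and to $0$
elsewhere. It vanishes near $\partial\Omega$. So it is locally Lipschitz,
and by (\ref{G}) it satisfies $\Delta u_t\ge-\frac{n}{2t}$ weakly on $M$.
As $0\le u_t\le\frac\delta2$, these functions are bounded in
$W^{1,2}_{loc}$ for $t\ge1$. By the claim, they converge almost
everywhere to $\frac\delta2$ times the characteristic function of
$\Omega$. A characteristic function in $W^{1,2}_{loc}$ of a connected
manifold is constant almost everywhere. Hence $\Omega$ has full measure.

By (\ref{basin}), different ends of type (b) give disjoint sets $\Omega$.
So there is at most one such end. \qed

All of our arguments use the potential function, and they leave the
following open.

\begin{question}
Let $(M,g)$ be complete and not Einstein, and suppose that
$\Ric+\frac12\mathcal L_Xg=-\frac12g$ for a vector field $X$ which need
not be a gradient. Must $M$ have at least linear volume growth?
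\end{question}

\begin{remark}
The volume in (\ref{linear}) is present in every annulus. Indeed,
$U=2\sqrt{F+1/2}$ has $|\nabla U|\le1$, and (\ref{ids}) and (\ref{scal}) give
\[
\Delta U=\frac{(F+1)S-F/2}{(F+1/2)^{3/2}}
\ge\frac{1-(1+F)e^{-F}}{2(F+1/2)^{3/2}}>0 .
\]
Integrating against a cutoff that is linear in the distance, we obtain
for all $r\ge1$,
\[
\vol\big(B(x,r+1)\setminus B(x,r)\big)\ge\int_{B(x,1)}\Delta U>0 .
\]
\end{remark}

\end{document}
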